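\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\bL}{\mathbf L}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
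\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{The deformation theory of sheaves of commutative rings to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every topos a discrete group whose cohomology computes the cotangent cohomology of all homomorphisms of commutative rings in that topos. Deformations of any order, finite or infinite, are the splittings of an extension of this group, and hence are the sections of a gerbe on its classifying topos. This extends Wise's description of square-zero deformations to all orders, with no hypothesis of flatness or finiteness. For flat deformations of a scheme over a field, the extension can be chosen to have nilpotent kernel and to depend functorially on the base of the deformation.
\end{abstract}

\maketitle

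\section{Introduction}
\label{sec:intro}

Let $X$ be a smooth scheme over a field $k$, and let $(A',\fm)$ be an Artin local ring with residue field $k$. Flat deformations of $X$ over $A'$ exist locally, and any two are locally isomorphic, so they are the sections of a gerbe on $X$. Nothing here requires that $\fm^2=0$. In general the automorphism groups are nilpotent, with graded pieces $T_X\otimes\fm^i/\fm^{i+1}$, and the usual step-by-step obstruction theory comes from filtering this one gerbe.

For a singular scheme, or for a homomorphism $A\to B$ of rings in a topos, a single square-zero step with ideal $J$ is governed by Illusie's groups $\Ext^p(\bL_{B/A},J)$ \cite{Il}. Building on work of Quillen \cite{Q}, Rim \cite{Ri} and Gaitsgory \cite{Ga}, Wise \cite{W1} defined a site of $A$-algebras over $B$ on which the solutions of such a step form an abelian gerbe, and he identified the cohomology of its band with Illusie's groups. He compared the obstruction classes in \cite{W2}, and Herr \cite{He} treated modules by the same method.

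That site cannot accommodate two steps at once. Take the punctual topos and $A=B=k$. Every cover of the final object of Wise's site then has a section, so any two global sections of any gerbe on it are isomorphic. Yet by extending the $k$-algebra $k$ twice, each time by the ideal $k$, we can obtain either of the rings
\begin{equation}\label{eq:example}
k[x]/(x^3),\qquad k[x,y]/(x,y)^2 .
\end{equation}

In this paper we show that deformations of every order are nevertheless the sections of a gerbe, whose layers have the cohomology prescribed by the cotangent complex. The gerbe lives on the classifying topos of a discrete group $\Gamma$, so it is simply a group extension. Moreover, $\Gamma$ depends only on the ambient topos, and not on $A$ or $B$. It is a group of automorphisms of a polynomial ring in infinitely many variables, and the idea is to study a ring $C$ through the action of $\Gamma$ on the $C$-valued points of the corresponding affine space.

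Deformations to all orders have been described before by other structures. In characteristic zero there are differential graded Lie algebras \cite{Hi}, from which Pridham constructs cosimplicial groups \cite{P2}. In arbitrary characteristic, Pridham treats schemes by means of simplicial deformation complexes and quasi-comonoids \cite{P1,P2}. Our statements are closer in spirit to the theorem of Kan and Thurston \cite{KT} that every connected space has the homology of a group.

The proofs borrow several ideas. The passage from group cohomology to functor cohomology through a category of split injections, and the vanishing criterion of Lemma~\ref{lem:sco}, are due to Scorichenko \cite{Sc}; see Djament \cite{Dj} and Djament--Vespa \cite{DV} for later developments. We also use Mather's acyclicity argument \cite{Ma}, Andr\'e's form of the cotangent complex \cite{An}, and projective pro-objects as in Barr \cite{Ba} and Bhatt--Scholze \cite{BS}.

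\section{Summary of results}
\label{sec:summary}

Rings are commutative with unit. Let $A\to B$ be a homomorphism of rings in a topos $E$, and let $1\le n\le\infty$. A \emph{deformation problem of order $n$} consists of the following data, for each integer $1\le i\le n$:
\begin{enumerate}
\item a surjection $A_i\to A_{i-1}$, where $A_0=A$, whose kernel $I_i$ is annihilated by $\ker(A_i\to A)$;
\item a $B$-module $J_i$ and an $A$-linear map $\varphi_i:I_i\to J_i$.
\end{enumerate}
A \emph{solution of order $m\le n$} is a sequence of square-zero extensions $B_i$ of $B_{i-1}$ by $J_i$, for $i\le m$ and with $B_0=B$, together with morphisms of extensions $A_i\to B_i$ that cover $A_{i-1}\to B_{i-1}$ and induce $\varphi_i$. Isomorphisms of solutions are required to induce the identity on $B$ and on each $J_i$. We write $\Def_m$ for the groupoid of solutions of order $m$. The problem studied in \cite{W1} is the case $n=1$.

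\begin{theoremA}
For every topos $E$ there is a discrete group $\Gamma$ with the following property. For each deformation problem of order $n\le\infty$ in $E$ there is a tower of surjective group homomorphisms
\[
\cdots\to G_2\to G_1\to G_0=\Gamma,
\]
with abelian kernels $M_i=\ker(G_i\to G_{i-1})$, such that:
\begin{enumerate}
\item for all $m\le n$, the groupoid $\Def_m$ is equivalent to the groupoid of splittings of $G_m\to\Gamma$, compatibly with truncation \textup(here $G_\infty=\varprojlim G_i$\textup);
\item if $\Gamma$ acts on $M_i$ through the splitting attached to a solution of order $i-1$, then for all $p$,
\[
H^p(\Gamma,M_i)\simeq\Ext^p(\bL_{B_{i-1}/A_{i-1}},J_i).
\]
\end{enumerate}
\end{theoremA}

Suppose that $B$ is flat over $A$ and that $J_i=I_i\otimes_AB$. By the local criterion for flatness, $\Def_m$ is then the groupoid of flat deformations of $B$ over $A_m$, and by base change \cite[II.2.2]{Il} the groups in (2) are $\Ext^p(\bL_{B/A},I_i\otimes_AB)$. For example, the flat formal liftings to the Witt vectors of any scheme over a perfect field of positive characteristic are the splittings of a single group extension.

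In the generality of Theorem~A, one cannot ask for $M_i$ to be central in $\ker(G_i\to\Gamma)$. That would make the groups in (2) independent of the solution, whereas for $k=\mathbf F_2$ the two rings \eqref{eq:example} have respectively two and four derivations into $k$. For flat deformations over a field, however, we recover both the centrality and the functoriality of the smooth case.

\begin{theoremB}
Let $X$ be any scheme over a field $k$. There is a functor $G$ from Artin local rings with residue field $k$ to groups, with the following properties. Put $\Gamma=G(k)$.
\begin{enumerate}
\item Flat deformations of $X$ over $A'$ are equivalent to splittings of $G(A')\to\Gamma$, compatibly with base change in $A'$.
\item If $A''\to A'$ is surjective and its kernel $I$ is annihilated by the maximal ideal, then $G(A'')\to G(A')$ is surjective. Its kernel is central in $\ker(G(A'')\to\Gamma)$, and is a $\Gamma$-module $\fg(I)$ that depends only on the vector space $I$.
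\item $H^p(\Gamma,\fg(I))\simeq\Ext^p(\bL_{X/k},I\otimes_k\cO_X)$ for all $p$.
\end{enumerate}
One group $\Gamma$ serves for all affine $X$ and all $k$.
\end{theoremB}

The rings $A'$ may have mixed characteristic. We prove Theorem~B more generally for diagrams of algebras that are free as modules over an arbitrary base ring. We do not know whether flatness would suffice there. Both theorems concern global $\Ext$ groups: the classifying topos of $\Gamma$ is not given as a topos over $E$, and we make no assertion about direct images on $E$.

Sections~\ref{sec:group}--\ref{sec:def} prove Theorem~A for presheaf topoi, Section~\ref{sec:topoi} deduces the general case, and Section~\ref{sec:flat} proves Theorem~B.

\section{Review of group extensions and acyclic groups}
\label{sec:review}

A surjection of groups $G\to\Gamma$ determines a gerbe on the topos of $\Gamma$-sets \cite{Gi}. Its global sections form the groupoid $\Spl(G)$ of splittings. An object is a homomorphic section $s:\Gamma\to G$, and a morphism $s\to s'$ is an element of the kernel that conjugates $s$ to $s'$.

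Let $G'\to G$ be surjective with abelian kernel $M$. Isomorphisms lift along $\Spl(G')\to\Spl(G)$, and the fiber over $s$ is $\Spl(s^*G')$. This fiber is non-empty if and only if the class of $s^*G'$ in $H^2(\Gamma,M)$ is zero. In that case its isomorphism classes form a torsor under $H^1(\Gamma,M)$, and its automorphism groups are $H^0(\Gamma,M)$. We shall prove that maps of towers of groupoids are equivalences by induction, comparing the fibers of the truncation functors.

A group is \emph{acyclic} if its integral homology vanishes in positive degrees. Its cohomology with any trivial coefficients then vanishes in positive degrees as well. We need two facts.
\begin{enumerate}
\item[(a)] Every abelian group is the center of an acyclic group \cite{BDH}.
\item[(b)] A group $\Delta$ is acyclic if, for every finitely generated subgroup $\Delta_0$, there are a homomorphism $\psi:\Delta_0\to\Delta$ whose image commutes with $\Delta_0$ and an element $t\in\Delta$ such that $t\psi(g)t^{-1}=g\psi(g)$ for all $g\in\Delta_0$ \cite{Ma,Va}.
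\end{enumerate}
Using (a), we fix an acyclic group $\Lambda$ whose center is free abelian of infinite rank.

\section{The group}
\label{sec:group}

In Sections~\ref{sec:group}--\ref{sec:exal}, $\cW$ is a non-empty small category, and rings and modules are presheaves on $\cW$. We abbreviate $\Omega_{C/\bZ}$ and $\bL_{C/\bZ}$ to $\Omega_C$ and $\bL_C$, and write $C\langle S\rangle$ for the free $C$-module on $S$.

A \emph{set of variables} is a set $V$ in which each element $v$ is assigned an object $w_v$ of $\cW$, its \emph{type}. Let $P_V$ be the free ring on $V$, so that $\Hom(P_V,C)=\prod_{v}C(w_v)$. Each $P_V(w)$ is a polynomial ring over $\bZ$, and $\Omega_{P_V}$ is a projective $P_V$-module. Put
\[
U=\operatorname{Ob}\cW\times\Lambda\times\{1,2,\dots\},\qquad
U_n=\operatorname{Ob}\cW\times\Lambda\times\{1,\dots,n\},\qquad P=P_U,
\]
with types given by the first projection.

\begin{definition}
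Let $\Gamma_n=\Aut(P_{U_n})\times\Lambda$ act on $P=P_{U_n}\otimes P_{U\smallsetminus U_n}$, where $\Lambda$ permutes $U\smallsetminus U_n$ by left translation. Then $\Gamma_n\subset\Gamma_{n+1}$ inside $\Aut(P)$, and we set $\Gamma=\bigcup_n\Gamma_n$.
\end{definition}

For a ring or module $C$, put $Y(C)=\prod_{u\in U}C(w_u)$. We call the factors \emph{coordinates}. A map between products indexed by $U$ is \emph{finitary} if each coordinate of its output depends on only finitely many coordinates of its input. If $C$ is a ring, then $\Gamma$ acts on $Y(C)=\Hom(P,C)$ by the finitary maps $\gamma y=y\circ\gamma^{-1}$.

Let $K$ be a $C$-module. The action on the points of the trivial square-zero extension $C+K$ has the form
\[
\gamma(y,f)=\bigl(\gamma y,\gamma'(y)f\bigr),\qquad y\in Y(C),\ f\in Y(K),
\]
where $\gamma'(y)$ is the Jacobian. Define $M(C,K)$ to be the group of finitary maps $Y(C)\to Y(K)$, with the action $(\gamma m)(\gamma y)=\gamma'(y)m(y)$. It is an exact functor of $K$, and it will play the role of the module of vector fields.

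\section{The cohomology of free algebras}
\label{sec:free}

Let $\cP$ be (a small model of) the category of the rings $P_F$, for $F$ finite, with all homomorphisms. A functor $\Psi$ from $\cP$ to abelian groups extends to all free rings by $\Psi(P_V)=\varinjlim\Psi(P_F)$, the colimit being over finite $F\subset V$.

\begin{proposition}\label{prop:free}
Let $F\subset U$ be finite, and let $\Gamma_F\subset\Gamma$ be the subgroup that fixes each variable in $F$. For every functor $\Psi$ on $\cP$, the group $H^q(\Gamma_F,\Psi(P))$ is $\Psi(P_F)$ if $q=0$, and vanishes if $q>0$.
\end{proposition}

Write $\Psi[V]=\Psi(P_{F\sqcup V})$, and let $\Gamma[V]$ be the group of all automorphisms of $P_{F\sqcup V}$ that fix $P_F$. Taking coproducts of $P_F$-algebras embeds $\prod_j\Gamma[V_j]$ in $\Gamma[\coprod_jV_j]$, for any family $(V_j)$. The natural map $\iota:\Psi[V]\to\Psi[V\sqcup W]$ has a retraction $\epsilon$, obtained by setting the variables of $W$ to zero. Both maps are $\Gamma[V]$-equivariant.

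For $v\in W$, setting $v$ to zero defines an idempotent $e_v$ on $\Psi[V\sqcup W]$. These idempotents commute, and each element is fixed by all but finitely many of them. Therefore
\begin{equation}\label{eq:decomp}
\Psi[V\sqcup W]=\bigoplus_{T\subset W\text{ finite}}\Psi_T,\qquad \Psi_\varnothing=\Psi[V],
\end{equation}
where $e_v$ acts on $\Psi_T$ as $0$ if $v\in T$ and as $1$ otherwise.

\begin{lemma}\label{lem:shift}
If $\Lambda$ acts freely on $W$, preserving types, then $H^q(\Lambda,\Psi[V\sqcup W])$ is $\Psi[V]$ if $q=0$, and vanishes if $q>0$.
\end{lemma}

Since $\Lambda$ is acyclic and acts trivially on $\Psi_\varnothing$, we must show that $N=\bigoplus_{T\ne\varnothing}\Psi_T$ has no cohomology. A central subgroup $\bZ^m\subset\Lambda$ is torsion-free, so it acts freely on the non-empty finite subsets of $W$. As a $\bZ^m$-module, $N$ is therefore induced from the trivial subgroup. Poincar\'e duality gives $H^q(\bZ^m,N)=H_{m-q}(\bZ^m,N)=0$ for $q<m$. By the Hochschild--Serre spectral sequence, $H^q(\Lambda,N)=0$ for $q<m$, and $m$ is arbitrary. \qed

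\medskip
Call a set of variables \emph{full} if it has exactly $|\Lambda|$ elements of each type.

\begin{lemma}\label{lem:swindle}
If $V$ and $W$ are full and $q>0$, then the map
\[
r:H^q\bigl(\Gamma[V\sqcup W],\Psi[V\sqcup W]\bigr)\to H^q\bigl(\Gamma[V],\Psi[V]\bigr)
\]
given by restriction and $\epsilon$ is zero.
\end{lemma}

Put $V_0=V$ and $V_{j+1}=V_j\times\bZ$, and identify $V_j$ with $V_j\times\{0\}$. Let $V'=\bigcup V_j$ and $\Delta=\bigcup\Gamma[V_j]\subset\Gamma[V']$. The group $\Delta$ is acyclic by (b). Indeed, for $g\in\Gamma[V_j]$, let $\psi(g)$ act as $g$ on each $V_j\times\{l\}$ with $l\ge1$ and trivially elsewhere, and let $t$ be the shift $l\mapsto l-1$.

The set $\Lambda\times V'$ is full, so we may identify it with $W$. Let $\Delta$ act simultaneously on all these copies of $V'$, and let $\Lambda$ permute them. This exhibits $\Pi=\Gamma[V]\times\Delta\times\Lambda$ as a subgroup of $\Gamma[V\sqcup W]$. By Lemma~\ref{lem:shift} and the acyclicity of $\Delta$, inflation and $\iota$ give an isomorphism
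\[
H^q(\Gamma[V],\Psi[V])\simeq H^q(\Pi,\Psi[V\sqcup W]).
\]
Let $c$ be a class in the source of $r$, and let $a$ correspond to $c|_\Pi$ under this isomorphism. Restricting to the first factor of $\Pi$ and applying $\epsilon$ shows that $a=r(c)$.

Now restrict along $\delta:\Gamma[V]\to\Pi$, $g\mapsto(g,g,1)$. We obtain $\delta^*c=\iota_*a$. The element $\delta(g)$ acts as $g$ on $V$ and on each $\{\lambda\}\times V$, and it fixes the remaining variables. Consider the homomorphism $P_{F\sqcup V\sqcup W}\to P_{F\sqcup V}$ that fixes $F$, folds all these copies onto $V$, and sends the remaining variables to zero. It induces a retraction of $\iota$ that is equivariant for the action through $\delta$. It is therefore enough to show that $\delta^*c=0$.

Because $\Lambda$ is infinite, there is a bijection $V\sqcup(\Lambda\times V')\simeq\Lambda\times V'$ that matches the copies of $V$ on the two sides and is the identity on $\Lambda\times(V'\smallsetminus V)$. Under this bijection, $\delta$ factors through the subgroup $\Delta\times\Lambda$ of $\Gamma[\Lambda\times V']$. By Lemma~\ref{lem:shift},
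\[
H^q(\Delta\times\Lambda,\Psi[\Lambda\times V'])=H^q(\Delta,\Psi[\varnothing])=0 .
\]
Hence $\delta^*c=0$. \qed

\medskip
We can now prove Proposition~\ref{prop:free}. For $n$ large, $F\subset U_n$ and $\Gamma_F\cap\Gamma_n=\Gamma[U_n\smallsetminus F]\times\Lambda$. By Lemma~\ref{lem:shift}, inflation and $\iota$ give an isomorphism
\[
H^q\bigl(\Gamma[U_n\smallsetminus F],\Psi[U_n\smallsetminus F]\bigr)\simeq H^q(\Gamma_F\cap\Gamma_n,\Psi(P)).
\]
Its inverse is given by restriction and $\epsilon$. The restriction from level $n+1$ to level $n$ is therefore the map $r$, which vanishes for $q>0$. For $q=0$ all the groups equal $\Psi(P_F)$, because in \eqref{eq:decomp} a non-empty finite subset of a full set has an infinite orbit under type-preserving permutations. The proposition follows from the Milnor exact sequence for the increasing union $\Gamma_F=\bigcup_n(\Gamma_F\cap\Gamma_n)$. \qed

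\section{Comparison with the cotangent complex}
\label{sec:cotangent}

An \emph{$\cO$-module} on a subcategory $\cD\subset\cP$ assigns a $Q$-module $\Psi(Q)$ to each $Q$ in $\cD$, covariantly and semilinearly. One example is $\Omega:Q\mapsto\Omega_Q$. For a ring $C$ and a $C$-module $K$, another is
\[
\Psi_{C,K}(Q)=\prod_{x:Q\to C}K,
\]
where $Q$ acts on the factor indexed by $x$ through $x$. The group $\Psi_{C,K}(P)(w)$ consists of the functions $Y(C)\to K(w)$ that depend on finitely many coordinates. Thus $\Der(P,\Psi_{C,K}(P))=M(C,K)$ as $\Gamma$-modules.

\begin{theorem}\label{thm:comp}
For every $\cO$-module $\Psi$ on $\cP$ there are natural isomorphisms
\[
\Ext^p_{\cP}(\Omega,\Psi)\simeq H^p\bigl(\Gamma,\Der(P,\Psi(P))\bigr).
\]
For $\Psi=\Psi_{C,K}$ they give isomorphisms $\Ext^p_C(\bL_C,K)\simeq H^p(\Gamma,M(C,K))$, natural in $C$ and $K$. In degree zero, a derivation $d$ corresponds to the map $(y_u)\mapsto(dy_u)$.
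\end{theorem}

We pass through an intermediate category. For $Q=P_F$, all the maps $Q\to P$ induced by type-preserving injections $F\to U$ lie in one $\Gamma$-orbit, which we call $\Emb(Q)$. Let $\cI\subset\cP$ have the same objects as $\cP$, and as morphisms those $f:Q\to Q'$ such that $ef\in\Emb(Q)$ for one, and hence every, $e\in\Emb(Q')$. Then
\begin{equation}\label{eq:emb}
\Emb(Q)=\varinjlim_{F'\subset U\text{ finite}}\Hom_{\cI}(Q,P_{F'}).
\end{equation}
The category $\cI$ contains all automorphisms and all maps induced by injections of variables. If $f$ is in $\cI$, then so is $f\otimes\mathrm{id}_{Q''}$: the membership of $f$ is witnessed by an element of some $\Aut(P_{U_n})$, and we may place the variables of $Q''$ outside $U_n$.

\begin{lemma}\label{lem:orbit}
If $\Psi$ is an $\cO$-module on $\cP$, then $\Ext^p_{\cI}(\Omega,\Psi)\simeq H^p(\Gamma,\Der(P,\Psi(P)))$.
\end{lemma}

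Each $\gamma\in\Gamma$ carries each $P_F\subset P$ into some $P_{F'}$ by a morphism of $\cI$. Hence $\Phi\mapsto\Phi(P)=\varinjlim\Phi(P_F)$ is an exact functor from $\cO$-modules on $\cI$ to $\Gamma$-equivariant $P$-modules. For $F\subset U$ finite and $w\in\cW$, the functor $\Psi\mapsto\Psi(P_F)(w)$ is corepresented by the projective $\cO$-module
\[
\Phi_{F,w}(Q)=Q\langle\Hom_{\cI}(P_F,Q)\times h_w\rangle,
\]
where $h_w$ is the presheaf represented by $w$. By \eqref{eq:emb}, $\Phi_{F,w}(P)=\bZ\langle\Gamma/\Gamma_F\rangle\otimes P\langle h_w\rangle$. Tensoring a free resolution of the $\Gamma$-module $\bZ\langle\Gamma/\Gamma_F\rangle$ with $P\langle h_w\rangle$ gives a projective resolution of $\Phi_{F,w}(P)$. Consequently
\[
\Ext^q_{P,\Gamma}\bigl(\Phi_{F,w}(P),\Psi(P)\bigr)=H^q\bigl(\Gamma_F,\Psi(P)(w)\bigr).
\]
By Proposition~\ref{prop:free}, this is $\Hom(\Phi_{F,w},\Psi)$ for $q=0$ and vanishes for $q>0$. Resolving $\Omega$ by direct sums of the $\Phi_{F,w}$, we get $\Ext^p_{\cI}(\Omega,\Psi)=\Ext^p_{P,\Gamma}(\Omega_P,\Psi(P))$. This is the asserted group, since $\Omega_P$ is a projective $P$-module. \qed

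\medskip
For a functor $\Phi$ on a small category $\mathcal C$, let $\Ch(\mathcal C,\Phi)$ be the usual chain complex, with $\bigoplus_{c_0\to\dots\to c_q}\Phi(c_0)$ in degree $q$. Let $\cD$ be $\cI$ or $\cP$. We write $\cD/C$ for the category whose objects are arbitrary homomorphisms $x:Q\to C$, with $Q$ in $\cP$, and whose morphisms are the morphisms of $\cD$ over $C$. Put
\[
L^{\cD}_C=\Ch(\cD/C,\ \Omega_Q\otimes_QC).
\]
This is a complex of projective $C$-modules. The bar resolution of $\Omega$ on $\cD$, whose terms are $Q\mapsto\bigoplus_{Q_0\to\dots\to Q_q\to Q}\Omega_{Q_0}\otimes_{Q_0}Q$, is a projective resolution. It shows that
\begin{equation}\label{eq:bar}
\Ext^p_{\cD}(\Omega,\Psi_{C,K})=H^p\Hom_C(L^{\cD}_C,K).
\end{equation}

We study these complexes at a fixed object $w$ of $\cW$. Let $\cL$ be the category of the groups $\bZ^m$, $m\geq 0$. For $N\in\cL$, let $S(N)\in\cP$ be the ring with $\Hom(S(N),Q)=\Hom(N,Q(w))$. Given an additive map $\nu:N\to C(w)$, let $\cE_{\cD}(N,\nu)$ be the category of objects $x:Q\to C$ of $\cD/C$ equipped with an additive map $f:N\to Q(w)$ such that $xf=\nu$. Then
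\begin{equation}\label{eq:Z}
Z_{\cD}(N):=\Ch\bigl(\cD/C,\ \bZ\langle\Hom(N,Q(w))\rangle\bigr)=\bigoplus_\nu\Ch(\cE_{\cD}(N,\nu),\bZ).
\end{equation}
Each of these categories contains the tautological object $S(N)$. It is initial when $\cD=\cP$.

\begin{lemma}[cf.\ \cite{An}]\label{lem:andre}
$L^{\cP}_C$ is naturally quasi-isomorphic to $\bL_C$.
\end{lemma}

Let $\Xi$ be a functor from sets to abelian groups that commutes with filtered colimits. Then $\Ch(\cP/C,\Xi(Q(w)))\to\Xi(C(w))$ is a quasi-isomorphism. For $\Xi(T)=\bZ\langle T^m\rangle$ this follows from \eqref{eq:Z} and the initial objects, and every $\Xi$ has a resolution by direct sums of these. When $\bL$ is defined by the standard resolution, each term of $(\bL_Q\otimes_QC)(w)$ is such a functor of the set $Q(w)$. The right-hand map in
\[
L^{\cP}_C\longleftarrow\operatorname{Tot}\Ch(\cP/C,\ \bL_Q\otimes_QC)\longrightarrow\bL_C
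\]
is therefore a quasi-isomorphism. The left-hand map is one because each $Q(w)$ is a polynomial ring. \qed

\medskip
A functor $\Theta$ from $\cL$ to abelian groups has \emph{degree less than $d$} if
\[
\sum_{D\subset\{1,\dots,d\}}(-1)^{|D|}\,\Theta\Bigl(f_0+\sum_{j\in D}f_j\Bigr)=0
\]
for all parallel maps $f_0,\dots,f_d$. Let $u_D:N\to N^{1+d}$ be the identity in the positions $\{0\}\cup D$ and zero in the others. For a contravariant functor $T$ on $\cL$, put $T^+(N)=T(N^{1+d})$ and
\[
c_T=\sum_D(-1)^{|D|}T(u_D):T^+\to T .
\]
We include the proof of the following criterion for completeness.

\begin{lemma}[Scorichenko; see \cite{Sc,Dj}]\label{lem:sco}
Suppose that $\Theta$ has degree less than $d$, and that $c_T$ has a section that is natural with respect to split injections. Then $\Tor^{\cL}_p(T,\Theta)=0$ for all $p$.
\end{lemma}

For any $T$, the map $c_T$ induces zero on $\Tor_p(-,\Theta)$. Indeed, if $T=\bZ\langle\Hom(-,N)\rangle$, then $T^+=\bZ\langle\Hom(-,N^{1+d})\rangle$ is again projective, and $c_T\otimes\Theta:\Theta(N^{1+d})\to\Theta(N)$ vanishes by the degree condition. The general case follows by resolving $T$, since $T\mapsto T^+$ is exact.

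If $T$ satisfies the hypothesis, so does $T^+$, because $c_{T^+}$ and $(c_T)^+$ differ by the interchange of the last two factors in $N\otimes\bZ^{1+d}\otimes\bZ^{1+d}$. The hypothesis involves only the restriction of a functor to split injections, and it passes to direct summands of that restriction. It therefore holds for $\ker c_T$. The exact sequence $0\to\ker c_T\to T^+\to T\to0$ embeds $\Tor_p(T,\Theta)$ in $\Tor_{p-1}(\ker c_T,\Theta)$, and we conclude by induction on $p$. \qed

\begin{lemma}\label{lem:inj}
The map $L^{\cI}_C\to L^{\cP}_C$ is a quasi-isomorphism.
\end{lemma}

The ring $Q(w)$ is free as an abelian group. The cotriple resolution of $Q(w)$ by iterated symmetric algebras over $\bZ$ therefore consists of polynomial rings. It gives a functorial resolution of $(\Omega_Q\otimes_QC)(w)$ with terms $C(w)\otimes\Sym^{\circ a}(Q(w))$, where $\Sym^{\circ a}$ is the $a$-fold iterate and $a\ge0$. As a functor of $N$, the group $C(w)\otimes\Sym^{\circ a}(N)$ is the direct sum of its homogeneous parts. The part of weight $m$ is a sum of quotients of $C(w)\otimes N^{\otimes m}$, so it has degree less than $m+1$. It is thus enough to show that
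\[
\Ch(\cI/C,\Theta(Q(w)))\to\Ch(\cP/C,\Theta(Q(w)))
\]
is a quasi-isomorphism whenever $\Theta$ has degree less than some $d$ and is extended to free abelian groups by filtered colimits.

This map is $Z_{\cI}\otimes_{\cL}\Theta\to Z_{\cP}\otimes_{\cL}\Theta$. Both $Z_{\cI}$ and $Z_{\cP}$ are complexes of flat functors, since $Q(w)$ is a filtered colimit of objects of $\cL$. By \eqref{eq:Z}, the homology functors of the cone of $Z_{\cI}\to Z_{\cP}$ are
\[
T_q(N)=\bigoplus_\nu\widetilde H_q\bigl(\cE_{\cI}(N,\nu)\bigr).
\]
So it suffices to verify the hypothesis of Lemma~\ref{lem:sco} for $T_q$. Define a functor
\[
s:\cE_{\cI}(N,\nu)\to\cE_{\cI}\bigl(N^{1+d},(\nu,0)\bigr),\qquad
(Q,f)\mapsto\bigl(Q\otimes S(N^d),\ f\oplus\mathrm{can}\bigr),
\]
where the new variables map to zero in $C$. If $a:N'\to N$ is a split injection, then $\mathrm{id}_Q\otimes S(a^d)$ lies in $\cI$ and defines a natural transformation $s\,a^*\to(a^{1+d})^*s$. On homology, $s$ is therefore natural with respect to split injections.

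The inclusion of $Q$ in $Q\otimes S(N^d)$ is a natural transformation from the identity to $u_\varnothing^*s$. If $D\neq\varnothing$, then $u_D^*s(Q,f)$ is given by the homomorphism
\[
S(N)\to Q\otimes S(N^d),\qquad z\mapsto f(z)+\sum_{j\in D}z_j\quad(z\in N),
\]
where $z_j$ is the copy of $z$ in the $j$-th summand. This is the inclusion of one of the copies of $S(N)$ followed by an automorphism, so it lies in $\cI$. It defines a natural transformation to $u_D^*s$ from the constant functor at the tautological object. Thus $u_D^*s$ acts on reduced homology as the identity for $D=\varnothing$, and as zero otherwise. Hence $s$ is a section of $c_{T_q}$. \qed

\medskip
By \eqref{eq:bar} and Lemma~\ref{lem:inj}, the restriction $\Ext^p_{\cP}(\Omega,\Psi)\to\Ext^p_{\cI}(\Omega,\Psi)$ is an isomorphism when $\Psi$ is a product of modules $\Psi_{C,K}$. An arbitrary $\Psi$ embeds in $\prod_Q\Psi_{Q,\Psi(Q)}$, so it has a right resolution by such products. The restriction is therefore always an isomorphism. Together with Lemmas~\ref{lem:orbit} and~\ref{lem:andre}, this gives the isomorphisms of Theorem~\ref{thm:comp}. In degree zero, a derivation $d:C\to K$ corresponds under \eqref{eq:bar} to the derivations $(d\circ x)_x:Q\to\Psi_{C,K}(Q)$, and passing to the colimit gives the stated formula. \qed

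\section{Extensions of algebras}
\label{sec:exal}

Let $\Exal(C,K)$ be the groupoid of square-zero ring extensions of $C$ by $K$. For such an extension $C'$, let $\Sigma(C')$ be the set of finitary sections of $Y(C')\to Y(C)$. It is non-empty, as one sees by choosing a section in each coordinate. It is a $\Gamma$-equivariant torsor under $M(C,K)$, and its formation commutes with pushout in $K$.

\begin{proposition}\label{prop:exal}
The functor $\Sigma$ is an equivalence from $\Exal(C,K)$ to the groupoid of $\Gamma$-equivariant $M(C,K)$-torsors.
\end{proposition}

Choose a surjection $\pi:C_0\to C$ from a free ring $C_0=P_V$, and let $C_j$ be its $(j+1)$-fold fiber product over $C$. For any extension $C'$ there is a lift $\ell:C_0\to C'$ of $\pi$, and $z=\ell p_1-\ell p_2$ is a cocycle in the \v Cech complex $\Der(C_\bullet,K)$. Conversely, a cocycle is a descent datum on $C_0+K$, and the quotient is an extension of $C$. Thus $\Exal(C,K)$ is equivalent to the groupoid of $1$-cocycles in $\Der(C_\bullet,K)$, with $0$-cochains as morphisms.

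The sets $Y(C_j)$ are the fiber powers of $Y(C_0)\to Y(C)$, and this map has a finitary section. Therefore the complex
\[
0\to M(C,K)\to M(C_0,K)\xrightarrow{\ \partial\ }M(C_1,K)\to M(C_2,K)
\]
is exact. By Theorem~\ref{thm:comp}, $H^1(\Gamma,M(C_0,K))=\Ext^1(\Omega_{C_0},K)=0$. It follows that $z\mapsto\partial^{-1}(z)$ is an equivalence from the groupoid of $1$-cocycles in $M(C_\bullet,K)^\Gamma$ to the groupoid of equivariant torsors.

By Theorem~\ref{thm:comp} again, $M(C_\bullet,K)^\Gamma=\Der(C_\bullet,K)$. The resulting equivalence is $\Sigma$, because $\sigma\mapsto\sigma\pi-\ell$ identifies $\Sigma(C')$ with $\partial^{-1}(z)$. \qed

\section{Deformation of algebras}
\label{sec:def}

We now prove Theorem~A when $E$ is the topos of presheaves on a non-empty small category $\cW_0$. Let $\cW$ be the product of $\cW_0$ with a single arrow, so that a ring on $\cW$ is a homomorphism of rings in $E$. Let $\Gamma$ be the group attached to $\cW$. The variables split as $U=U^A\sqcup U^B$, according as they take values in the source or in the target of the homomorphism. The $U^A$-coordinates of $\gamma y$ depend only on the source ring and on the $U^A$-coordinates of $y$.

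For any $R=(A\to B)$ and any $B$-module $J$, there are natural isomorphisms
\begin{equation}\label{eq:rel}
H^p\bigl(\Gamma,M(R,(0\to J))\bigr)\simeq\Ext^p_B(\bL_{B/A},J).
\end{equation}
To see this, write the complex of projective $R$-modules $L^{\cP}_R$ as $(L^A\to L^B)$. By Lemma~\ref{lem:andre} it represents $(\bL_A\to\bL_B)$. Projectivity implies that $L^A\otimes_AB\to L^B$ is termwise a split injection of projective $B$-modules. Its cokernel $L$ represents $\bL_{B/A}$, by transitivity \cite[II.2.1.2]{Il}. Since $\Hom_R(L^{\cP}_R,(0\to J))=\Hom_B(L,J)$, Theorem~\ref{thm:comp} gives \eqref{eq:rel}.

Fix a deformation problem, and let $K_i$ be the $R$-module $(\varphi_i:I_i\to J_i)$. Define
\[
Y_i=\prod_{u\in U^A}A_i(w_u)\ \times\prod_{u\in U^B}(B\times J_1\times\dots\times J_i)(w_u),
\]
where $w_u$ now denotes the underlying object of $\cW_0$. Then $Y_0=Y(R)$ is a $\Gamma$-set, and $Y_i$ is a $Y(K_i)$-torsor over $Y_{i-1}$. We write $y_0$ for the image in $Y_0$ of a point $y$.

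\begin{definition}
Let $G_0=\Gamma$. Inductively, an element of $G_i$ consists of an element $\bar g\in G_{i-1}$, with image $\gamma\in\Gamma$, and a finitary map $g:Y_i\to Y_i$ such that
\begin{enumerate}
\item $g$ covers the action of $\bar g$ on $Y_{i-1}$;
\item $g(y+f)=g(y)+\gamma'(y_0)f$ for all $f\in Y(K_i)$;
\item $g$ covers the action of $\gamma$ on $\prod_{u\in U^A}A_i(w_u)$.
\end{enumerate}
\end{definition}

Trivialize the torsor one coordinate at a time, so that $Y_i=Y_{i-1}\times Y(K_i)$. The first two conditions say that
\begin{equation}\label{eq:lift}
g(y,f)=\bigl(\bar gy,\ \gamma'(y_0)f+a(\bar gy)\bigr)
\end{equation}
for a finitary map $a:Y_{i-1}\to Y(K_i)$. In particular $g$ has a finitary inverse, and $G_i$ is a group acting on $Y_i$. By Taylor's formula, the action in the third condition also has the form \eqref{eq:lift}. That condition therefore prescribes the $U^A$-coordinates of $a$ and leaves the others free. Hence $G_i\to G_{i-1}$ is surjective, and its kernel $M_i$ is the abelian group of finitary maps $Y_{i-1}\to Y(0\to J_i)$.

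Given a solution, put $R_i=(A_i\to B_i)$, and choose successively trivializations of the $J_i(w)$-torsors $B_i(w)\to B_{i-1}(w)$. These identify $Y(R_i)$ with $Y_i$. The action of $\Gamma$ on $Y(R_i)$ satisfies the three conditions, so it defines a splitting of $G_i$. An isomorphism of solutions defines in the same way an element of $\ker(G_i\to\Gamma)$. We obtain functors
\begin{equation}\label{eq:functor}
\Def_i\to\Spl(G_i),
\end{equation}
compatible with truncation and independent of the choices up to isomorphism. When $\Gamma$ acts through the splitting attached to $R_{i-1}$, we have $M_i=M(R_{i-1},(0\to J_i))$. Part (2) of Theorem~A is therefore a case of \eqref{eq:rel}.

To prove that \eqref{eq:functor} is an equivalence, we use induction and compare the fibers over a solution $R_{i-1}$. Put $\bar K=(I_i\to0)$ and $\bar R=(A_i\to B_{i-1})$, so that $\bar R$ is an extension of $R_{i-1}$ by $\bar K$. By definition, the fiber of $\Def_i\to\Def_{i-1}$ is the groupoid of extensions of $R_{i-1}$ by $K_i$, equipped with an isomorphism from their pushout along $K_i\to\bar K$ to $\bar R$.

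On the other side, \eqref{eq:lift} identifies lifts of the splitting with $1$-cocycles of $\Gamma$ in $M(R_{i-1},K_i)$ whose image in $M(R_{i-1},\bar K)$ is the cocycle of $\Sigma(\bar R)$ given by the chosen trivialization. Morphisms are given by elements of $M_i$. The sequence
\[
0\to M_i\to M(R_{i-1},K_i)\to M(R_{i-1},\bar K)\to0
\]
is exact. This fiber is therefore the groupoid of equivariant $M(R_{i-1},K_i)$-torsors, equipped with an isomorphism from their pushout to $\Sigma(\bar R)$. The functor between the two fibers is induced by $\Sigma$. It is an equivalence by Proposition~\ref{prop:exal}, applied to $K_i$ and to $\bar K$.

Finally, $\Def_\infty$ and $\Spl(G_\infty)$ are the limits of the two towers of groupoids. Isomorphisms lift along all the truncation functors, so the equivalences pass to the limit. \qed

\section{Arbitrary topoi}
\label{sec:topoi}

We reduce to presheaves by a cohomological form of Barr's construction \cite{Ba}.

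\begin{lemma}\label{lem:barr}
For every topos $E$ there are a non-empty small category $\cW_0$ and a functor $\rho$ from $E$ to presheaves on $\cW_0$, preserving finite limits and epimorphisms, such that
\[
H^p(S,J)\to H^p(\rho S,\rho J)
\]
is an isomorphism for all $p$, all objects $S$, and all abelian groups $J$ of $E$.
\end{lemma}

Choose a regular cardinal $\kappa$ such that $E$ is locally $\kappa$-presentable and the category $E_0$ of $\kappa$-presentable objects is closed under finite limits. By a \emph{cover} we mean an epimorphism of $E$ between objects of $E_0$. Every epimorphism onto an object of $E_0$ is refined by a cover, as one sees by writing its source as a $\kappa$-filtered colimit of objects of $E_0$ and taking images.

For $T=(T_j)$ in $\Pro(E_0)$ and $S\in E$, put $S(T)=\varinjlim\Hom(T_j,S)$. Call $T$ \emph{projective} if maps from $T$ lift along covers. In that case $S\mapsto S(T)$ preserves finite limits and all epimorphisms.

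For any $T$, let $T^\dagger$ be the fiber product over $T$ of all the objects $T\times_SS'$, indexed by the maps $T\to S$ and covers $S'\to S$. Let $\widetilde T$ be the limit of $\cdots\to T^{\dagger\dagger}\to T^\dagger\to T$. A map from $\widetilde T$ to an object of $E_0$ factors through a finite stage, so $\widetilde T$ is projective. By construction, every map from a projective object to $T$ lifts to $\widetilde T$.

The map $\widetilde T\to T$ also has the following property: if $T\to S$ is a map whose composite with $\widetilde T\to T$ factors through a subobject of $S$ in $E$, then $T\to S$ factors through that subobject. Indeed, this property holds for base changes of covers, and it passes to cofiltered limits over $T$ and to composites. Taking images in a level representation, we deduce that $\widetilde T\to T$ is, in $\Pro(E)$, a cofiltered limit of epimorphisms of $E$. For an injective abelian group $J$ of $E$, the \v Cech complex
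\begin{equation}\label{eq:cech}
0\to J(T)\to J(\widetilde T)\to J(\widetilde T\times_T\widetilde T)\to\cdots
\end{equation}
is thus a filtered colimit of exact complexes, and so is exact.

Choose a small full subcategory $\mathcal R\subset\Pro(E_0)$ that contains $E_0$ and is closed, up to isomorphism, under fiber products and $T\mapsto\widetilde T$. Let $\cW_0$ consist of its projective objects. For an object $S$ of $E$ or of $\mathcal R$, let $\rho S$ be the presheaf on $\cW_0$ of maps to $S$.

Let $J$ be injective, and for $T\in\mathcal R$ let $N(T)$ be the cone of $J(T)\to R\Gamma(\rho T,\rho J)$. It is acyclic for $T\in\cW_0$, since $\rho T$ is then representable. It satisfies \v Cech descent along $\widetilde T\to T$, by \eqref{eq:cech} and the surjectivity of $\rho\widetilde T\to\rho T$. If $p$ were the least degree in which some $H^pN(T)$ is non-zero, descent would embed that group in $H^pN(\widetilde T)=0$. Hence every $N(T)$ is acyclic. Taking injective resolutions proves the lemma for $S\in E_0$.

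A general $S$ is a $\kappa$-filtered colimit of objects $S_\alpha$ of $E_0$, and $\rho$ preserves this colimit. Both $R\Gamma(S,J)$ and $R\Gamma(\rho S,\rho J)$ are the derived limits of the corresponding complexes for the $S_\alpha$, so the general case follows. \qed

\medskip
The functor $\rho$ carries a deformation problem in $E$ to one in presheaves on $\cW_0$. To finish the proof of Theorem~A, we check that it changes neither the cotangent cohomology nor the groupoids of solutions.

For an ordinary ring $C$, the terms of $L^{\cP}_C$ are, functorially, direct sums of free modules $C\langle C^m\rangle$. For a ring $C$ in a topos, we apply this construction to sections and sheafify. The resulting complex $L(C)$ represents $\bL_C$, by Lemma~\ref{lem:andre} and \cite[II.1.2.3]{Il}. Thus $\bL_{B/A}$ is represented by the cone $L(B/A)$ of $L(A)\otimes_AB\to L(B)$, whose terms are direct sums of modules $B\langle A^m\rangle$ and $B\langle B^m\rangle$. The natural map $L(\rho B/\rho A)\to\rho L(B/A)$ gives a map
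\[
\Ext^p(\bL_{B/A},J)\to\Ext^p(\bL_{\rho B/\rho A},\rho J).
\]
Since $\Ext^q(B\langle S\rangle,J)=H^q(S,J)$, Lemma~\ref{lem:barr}, applied term by term, shows that this map is an isomorphism.

Lemma~\ref{lem:barr} for $p=0,1$ says that $\rho$ is an equivalence on $J$-torsors over any object. An extension of $C$ by $J$ is the same as a $J$-torsor $C'\to C$ together with a map $\tilde f:(C')^m\to C'$ over $f:C^m\to C$, for each $f\in\bZ[t_1,\dots,t_m]$, subject to the following conditions:
\[
\tilde f(c+j)=\tilde f(c)+\sum_l\frac{\partial f}{\partial t_l}(c)\,j_l,
\]
the maps $\tilde t_l$ are the projections, and $f\mapsto\tilde f$ respects substitution. The displayed condition makes $\tilde f$ an isomorphism between two $J$-torsors over $C^m$, obtained from $C'$ by pullback and pushout. The other conditions, and those defining a morphism of extensions, are equalities between isomorphisms of such torsors. Consequently $\Exal(C,J)\to\Exal(\rho C,\rho J)$ is an equivalence.

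The fiber of $\Def_i\to\Def_{i-1}$ is the homotopy fiber of the pullback functor
\[
\Exal(B_{i-1},J_i)\to\Exal(A_{i-1},J_i)
\]
over $\varphi_{i*}A_i$. By induction, $\rho$ is an equivalence on $\Def_i$ for every finite $i$, and hence also for $i=\infty$. This completes the proof of Theorem~A. \qed

\section{Flat deformations}
\label{sec:flat}

Let $A$ be an ordinary ring, viewed as a constant presheaf on $\cW_0$. Let $B$ be a presheaf of $A$-algebras such that each $B(w)$ is a free $A$-module, with a chosen basis $T_w$. We keep $\Gamma$ and $R=(A\to B)$ as in Section~\ref{sec:def}. A \emph{thickening} is a surjection of ordinary rings $A'\to A$ with nilpotent kernel. We shall replace the arbitrary finitary maps of Section~\ref{sec:def} by polynomial ones.

For an ordinary ring $S$, put
\[
\bY(S)=\prod_{u\in U^A}S\ \times\prod_{u\in U^B}S\langle T_{w_u}\rangle .
\]
The group $\Gamma$ acts on the first product, naturally in $S$. If $S$ is an $A$-algebra, then $\bY(S)=Y(R_S)$, where $R_S=(S\to S\otimes_AB)$, so $\Gamma$ acts on all of $\bY(S)$. A natural transformation will be called finitary if each output coordinate depends on a finite set of input coordinates that is independent of $S$.

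\begin{definition}
For a thickening $A'$, let $G(A')$ be the group of pairs $(\gamma,g)$, where $\gamma\in\Gamma$ and $g$ is an automorphism of the functor $\bY$ on $A'$-algebras, such that $g$ and $g^{-1}$ are finitary, $g$ covers the action of $\gamma$ on the $U^A$-coordinates, and $g$ agrees with $\gamma$ on $A$-algebras.
\end{definition}

This is a functor of $A'$, and $G(A)=\Gamma$. For an $A$-module $I$ and an $A$-algebra $S$, let $K_S$ be the $R_S$-module $(0\to S\otimes_AI\otimes_AB)$. Define an $\cO$-module $\Psi_I$ on $\cP$ by letting $\Psi_I(Q)(w)$ be the group of maps $\Hom(Q,R_S)\to K_S(w)$ that are natural in $S$. Put
\[
\fg(I)=\Der(P,\Psi_I(P)).
\]
This is the $\Gamma$-module of finitary natural transformations $Y(R_S)\to Y(K_S)$.

\begin{theorem}\label{thm:flat}
In this situation:
\begin{enumerate}
\item flat deformations of $B$ over $A'$ are equivalent to $\Spl(G(A'))$, compatibly with base change;
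\item if $A''\to A'$ is a surjection of thickenings whose kernel $I$ is annihilated by $\ker(A''\to A)$, then $G(A'')\to G(A')$ is surjective with kernel $\fg(I)$, and $G(A'')$ acts on this kernel through $\Gamma$;
\item evaluation at $S=A$ induces isomorphisms
\[
H^p(\Gamma,\fg(I))\simeq H^p(\Gamma,M(R,K_A))\simeq\Ext^p(\bL_{B/A},I\otimes_AB).
\]
\end{enumerate}
\end{theorem}

We begin with (2). For a module $D$ over a base ring, the maps $S\langle T\rangle\to S\otimes D$ that are natural in the algebra $S$ are Roby's polynomial laws \cite{Ro}. By Yoneda's lemma they form the group
\[
\varprojlim_{F\subset T\text{ finite}}D[t_j:j\in F]\ =\prod_{F\subset T\text{ finite}}\ \bigoplus_{\operatorname{supp}\alpha=F}D\,t^\alpha .
\]
This group is exact in $D$ and does not involve the base ring. Finitary endomorphisms of $\bY$ therefore lift from $A'$ to $A''$, and we may use the given action of $\gamma$ on the $U^A$-coordinates. The lifts of the identity that fix these coordinates are the maps $1+\xi$ with $\xi\in\fg(I)$.

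The coefficients of $\xi$ are annihilated by $\ker(A''\to A)$, so $\xi(y)$ depends only on the reduction of $y$ modulo that ideal. Hence $(1+\xi)(1+\xi')=1+\xi+\xi'$. In particular $1+\xi$ is invertible, and so lifts of automorphisms are automorphisms. Finally, Taylor's formula gives
\[
g(1+\xi)g^{-1}(y)=y+g'(g^{-1}y)\,\xi(g^{-1}y).
\]
The last term depends only on the reduction of $g$ to $A$, and it equals $(\gamma\xi)(y)$. This proves (2).

For (3), we may let $S$ range over finitely generated polynomial $A$-algebras, since this does not change the polynomial laws. For each $Q$, the functor $S\mapsto\Hom(Q,R_S)$ has the form $S\mapsto S\langle T\rangle$ for some set $T$. The functor $S\mapsto\bZ\langle\Hom(Q,R_S)\rangle$ is then projective. Indeed, the idempotents that set one entry to zero decompose it, as in \eqref{eq:decomp}, into direct summands of the projective functors $\bZ\langle S^F\rangle$ with $F\subset T$ finite. The standard complex computing $\Ext$ from this functor to $S\mapsto K_S(w)$ thus gives a resolution
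\[
0\to\Psi_I\to\prod_{S_0}\Psi_{R_{S_0},K_{S_0}}\to\prod_{S_0\to S_1}\Psi_{R_{S_0},K_{S_1}}\to\prod_{S_0\to S_1\to S_2}\Psi_{R_{S_0},K_{S_2}}\to\cdots .
\]
Replacing each $R_{S_0}$ by $R$ gives a resolution of $\Psi_{R,K_A}$, because $A$ is the initial algebra. The maps $R\to R_{S_0}$ define a map of resolutions that extends evaluation at $A$. On each factor, the induced map on $\Ext^p_{\cP}(\Omega,-)$ is, by \eqref{eq:rel},
\[
\Ext^p(\bL_{S_0\otimes B/S_0},\,S_q\otimes I\otimes B)\to\Ext^p(\bL_{B/A},\,S_q\otimes I\otimes B).
\]
This is an isomorphism by flat base change. Theorem~\ref{thm:comp} now gives (3).

It remains to prove (1). If $B'$ is a flat deformation over $A'$, then any lift of $T_w$ is a basis of $B'(w)$. Such lifts identify $Y(S\to S\otimes_{A'}B')$ with $\bY(S)$, and so give a splitting of $G(A')$. This defines a functor, compatible with base change.

Let $\fm=\ker(A'\to A)$, and consider the deformation problem with $A_i=A'/\fm^{i+1}$ and $J_i=I_i\otimes_AB$. Sections of the maps $A_i\to A_{i-1}$ that preserve $0$ identify $\bY(A_i)$ with $Y_i$. Evaluation on $A_i$-points then gives a map of towers $G(A_i)\to G_i$, and the composite
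\[
\Def_i\to\Spl(G(A_i))\to\Spl(G_i)
\]
is the equivalence \eqref{eq:functor}. We show by induction that the second functor is an equivalence. By the inductive hypothesis, it suffices to compare the fibers over a splitting that comes from a flat deformation $B_{i-1}$. For this splitting the map on kernels is
\[
\fg(I_i)\to M(R,(0\to J_i))\to M(R_{i-1},(0\to J_i)).
\]
The first arrow is an isomorphism on cohomology by (3). So is the second, by \eqref{eq:rel} and flat base change. By Section~\ref{sec:review} the fibers are equivalent, which proves (1). \qed

\medskip
To deduce Theorem~B, take $A=k$. If $X$ is affine, let $\cW_0$ be a point and let $B$ be the coordinate ring. The group $\Gamma$ is then independent of $X$ and $k$.

In general, let $\cW_0$ be the partially ordered set of affine open subsets of $X$, and let $B$ be the restriction of $\cO_X$ to $\cW_0$. Sheafification is an exact left adjoint to restriction, and it carries $\bL_{B/k}$ to $\bL_{X/k}$. Quasi-coherent sheaves have no higher cohomology on affines, so adjunction gives
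\[
\Ext^p(\bL_{B/k},I\otimes B)=\Ext^p(\bL_{X/k},I\otimes\cO_X).
\]
A flat deformation of $B$ is a successive extension of copies of $B$. By the same vanishing, it agrees on affines with its sheafification. Restriction and sheafification are therefore inverse equivalences between flat deformations of $X$ and of $B$, and Theorem~B follows from Theorem~\ref{thm:flat}. \qed

\end{document}
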